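# Inverse problems for Jacobi operators: Mass-spring perturbations at one or several interior sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semi-infinite mass-spring system is compared with finitely many modifications of it, each affecting one mass and one spring at an unknown site. We characterize the resulting spectral data and describe all systems and sites that produce them, without assuming that the spectrum is discrete. For two discrete spectra, the possible sites are found exactly. Three spectra, with the perturbations at neighbouring sites, determine the system and the sites. If the sites are known to be $n$ and $n-1$, then $4n-5$ eigenvalues of the third spectrum suffice, and this number is optimal.

## 1. Introduction

One can learn about a vibrating system by loading it at some place and observing how its frequencies move. The associated inverse problem asks which sets of frequencies can be observed and what they reveal about the system.

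A semi-infinite chain with masses $m_j$ and spring constants $k_j$ is described by a Jacobi operator $J$ with diagonal and off-diagonal entries
$$q_j=-\frac{k_j+k_{j+1}}{m_j},\qquad b_j=\frac{k_{j+1}}{\sqrt{m_jm_{j+1}}}.$$
Replace $m_n$ by $\theta^{-2}m_n$ and anchor this mass with a spring of constant $-hm_n$. The entries $b_{n-1},q_n,b_n$ then become $\theta b_{n-1},\theta^2(q_n+h),\theta b_n$. We study this perturbation for arbitrary Jacobi operators.

The two spectra problem was treated in [4] for finite systems and in [5] for $n=1$. For changes of the boundary condition, see [11, 13]. Our starting point is the work [6] of del Rio, Kudryavtsev and Silva on interior sites of semi-infinite systems. Their main result [6, Thms. 5.9, 5.10] gives conditions for two discrete sets to be the spectra of $J$ and of one perturbation with $\theta<1$. For $n\ge2$ they find infinitely many solutions. They ask how many spectra give uniqueness, how to locate the perturbation, and what can be done with partial data or with nondiscrete spectrum.

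Later, del Rio and Silva [8] showed that the site can be found if the index of determinacy of the spectral measure is finite and known beforehand. They also proved that a Green function occurs at every site when the polynomials are dense in the $L_2$ space of its (discrete) measure. Two other lines of work are related to ours. Whole-line operators are recovered from Green function data at given neighbouring sites in [9, 14], and a different three spectra problem is solved for finite matrices in [12].

Our main result, Theorem 5.5, extends the characterization of [6] to any number of perturbations, all values of the parameters and any kind of spectrum. The data are the eigenvalues of $J$ and the spectral shift functions. In the discrete case these amount to the spectra. The sites are among the unknowns, and all solutions are given by one formula.

Already for two discrete spectra this sharpens [6] and [8]. The possible sites are exactly the integers
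$$n\ge 1+c+d,$$
where $c$ counts common eigenvalues and $d$ is the codimension of the polynomials for a measure written explicitly in terms of the two spectra (Theorem 5.6). If the eigenvalue shifts decay exponentially, then $d=0$ and no density condition remains (Corollary 5.7).

The description of the solutions answers the questions of [6] on uniqueness and location. Two perturbations at neighbouring sites always determine $J$ and the sites. No number of perturbations at interior sites does so for every $J$ unless two of the sites are neighbours (Theorem 5.2). Generically, three spectra also determine the perturbation parameters (Proposition 5.3). Finally, only finitely many points of the third spectrum are needed, and we find their exact number (Theorem 5.4).

Section 2 fixes the notation and lists the classical results used. Section 3 describes the operators with prescribed Green functions at several sites. Section 4 treats the spectral shift function, and Section 5 the inverse problems. The Appendix contains a lemma on polynomial approximation.

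## 2. Jacobi operators

Given $q_k\in\mathbb R$ and $b_k>0$ for $k\in\mathbb N$, put $b_0=0$ and
$$(\Upsilon f)_k=b_{k-1}f_{k-1}+q_kf_k+b_kf_{k+1}.$$
Let $J_0$ be the restriction of $\Upsilon$ to finitely supported sequences. A *Jacobi operator* is any self-adjoint extension $J$ of $J_0$ in $l_2(\mathbb N)$. We write $\{\delta_k\}$ for the canonical basis, $\sigma_p(J)$ for the set of eigenvalues, and $\rho$ for the spectral measure of $J$ with respect to $\delta_1$. The solution of $\Upsilon f=zf$ with $f_1=1$ is $\pi(z)=\{\pi_k(z)\}$. Here $\pi_k$ is a polynomial of degree $k-1$ with positive leading coefficient and simple real zeros. All eigenvalues of $J$ are simple.

Let $\mathcal M$ be the set of probability measures on $\mathbb R$ with infinite support and finite moments. For $\omega\in\mathcal M$, let $\operatorname{at}(\omega)$ be its set of atoms, and let $d(\omega)\in\{0,1,\dots,\infty\}$ be the codimension of the closure of the polynomials in $L_2(\omega)$. The unit mass at $x$ is $\varepsilon_x$, and $r_z(t)=(t-z)^{-1}$. For real $x$, the statement $r_x\in L_2(\omega)$ includes $\omega(\{x\})=0$. The *Borel transform* of $\omega$ is $\int r_z\,d\omega$.

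A *Herglotz function* is holomorphic with nonnegative imaginary part in the upper half-plane. A function $f$ has a *real expansion* if $f(z)\sim\sum_{k\ge0}a_kz^{-k}$, with real $a_k$, as $z\to\infty$ along the positive imaginary axis. We use the following facts from [1, Chaps. 2–4].

**(F1)** The map $J\mapsto\rho$ is a bijection from the Jacobi operators onto $\{\rho\in\mathcal M:d(\rho)=0\}$. The $\pi_k$ are orthonormal in $L_2(\rho)$, and the unitary map $\pi_k\mapsto\delta_k$ takes multiplication by $t$ to $J$.

**(F2)** If the moment problem of $\omega\in\mathcal M$ is determinate, then $d(\omega)=0$. If it is indeterminate, the operator $J_0$ built from the orthonormal polynomials of $\omega$ has deficiency indices $(1,1)$. Its self-adjoint extensions then have discrete spectrum, and their spectral measures have the same moments as $\omega$. A positive measure that integrates $e^{a|t|}$ for some $a>0$ is determinate.

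**(F3)** (Hamburger–Nevanlinna.) The Borel transforms of positive measures with finite moments are exactly the Herglotz functions having a real expansion with $a_0=0$. The $k$-th moment is $-a_{k+1}$.

Throughout, perturbation parameters satisfy $\theta>0$, $h\in\mathbb R$ and $(\theta,h)\ne(1,0)$. Let $\Pi$ be the orthogonal projection onto $\mathbb C\delta_n$ and put $\Theta=1+(\theta-1)\Pi$. The perturbed operator is
$$\widetilde J=J(n,\theta,h):=\Theta(J+h\Pi)\Theta .$$
It is a Jacobi operator, and $\widetilde J-J$ has finite rank. Define
$$L(z)=\theta^2h+(\theta^2-1)z,\qquad \gamma=\frac{\theta^2h}{1-\theta^2}\quad(\theta\ne1),\tag{2.1}$$
so that $\gamma$ is the zero of $L$. The perturbation is reversible:
$$J=\widetilde J(n,\theta^{-1},-\theta^2h).\tag{2.2}$$
The polynomial (2.1) for the reversed parameters is $-\theta^{-2}L$.

## 3. Green functions at several sites

The Green function at the site $n$ is
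$$G(z,n)=\langle\delta_n,(J-z)^{-1}\delta_n\rangle=\int r_z\,\pi_n^2\,d\rho .$$
Deleting the $n$-th row and column splits $J$ into a finite block $J_n^-$ and a Jacobi operator $J_n^+$, whose domain is inherited from $J$. Let $m_n^\pm(z)=\langle\delta_{n\pm1},(J_n^\pm-z)^{-1}\delta_{n\pm1}\rangle$. For $n\ge2$, the spectrum of $J_n^-$ is the zero set of $\pi_n$, and
$$-\frac1{m_n^-}=\frac{b_{n-1}\pi_n}{\pi_{n-1}},\qquad -\frac1{G(z,n)}=z-q_n+b_{n-1}^2m_n^-(z)+b_n^2m_n^+(z);\tag{3.1}$$
see [10, Sec. 2] and [6, Prop. 3.3]. We also need
$$\pi_n(z)^2G(z,n-1)-\pi_{n-1}(z)^2G(z,n)=-b_{n-1}^{-1}\pi_n(z)\pi_{n-1}(z).\tag{3.2}$$
To obtain this, multiply the Christoffel–Darboux formula
$$\frac{\pi_n(z)\pi_{n-1}(t)-\pi_{n-1}(z)\pi_n(t)}{t-z}=-\frac1{b_{n-1}}\sum_{k<n}\pi_k(z)\pi_k(t)$$
by $\pi_n(z)\pi_{n-1}(t)+\pi_{n-1}(z)\pi_n(t)$ and integrate with respect to $\rho$.

In [6, 10], operators with one given Green function are found by distributing the poles in (3.1) between $m_n^-$ and $m_n^+$. We work instead with the measures $\pi_n^2\rho$.

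**Definition 3.1.** Measures $\nu_1,\dots,\nu_p\in\mathcal M$ are *compatible* if there are $\omega\in\mathcal M$ and real polynomials $P_1,\dots,P_p$, with positive leading coefficients and no complex zero common to all of them, such that
$$\nu_j=P_j^2\,\omega,\qquad \int t^kP_j\,d\omega=0\quad(0\le k<\deg P_j).$$
In that case put
$$Z=\Big\{x\in\mathbb R:\ r_x\in L_2(\omega),\ \int P_jr_x\,d\omega=0\ \text{ for all } j\Big\}.$$

A single measure is always compatible, with $P_1=1$ and $\omega=\nu_1$.

**Lemma 3.2.** *The measure $\omega$ and the polynomials $P_j$ are determined by the $\nu_j$.*

*Proof.* Let $\hat\omega,\hat P_j$ be another choice. Then $\hat P_1^2P_j^2\omega=\hat P_1^2\nu_j=\hat P_j^2\nu_1=\hat P_j^2P_1^2\omega$. Since $\omega$ has infinite support, $\hat P_1P_j=\hat P_jP_1$. Taking greatest common divisors over $j$ gives $\hat P_1=aP_1$ with $a>0$, hence $\hat P_j=aP_j$ for all $j$. Now $\omega=(\sum P_j^2)^{-1}\sum\nu_j=a^2\hat\omega$, so $a=1$. ∎

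Thus the $P_j$ are read off from the densities $d\nu_j/d\nu_1=(P_j/P_1)^2$, and finitely many orthogonality relations remain to be checked.

Given $\nu_1,\dots,\nu_p\in\mathcal M$ and $S\subset\mathbb R$, call $(J,n_1,\dots,n_p)$ a *realization* if $\sigma_p(J)=S$ and $\pi_{n_j}^2\rho=\nu_j$ for all $j$.

**Proposition 3.3.** *A realization can exist only if the $\nu_j$ are compatible and $\operatorname{at}(\omega)\subset S$. Suppose this is so, and put $C=S\setminus\operatorname{at}(\omega)$. Then the realizations are in bijection with the pairs $(F,\beta)$ in which $F$ is a finite set and*
$$C\subset F\subset Z,\qquad \operatorname{card}(F\setminus C)\ge d(\omega),\qquad\beta\in(0,\infty)^C.\tag{3.3}$$
*With $W(t)=\prod_{x\in F}(t-x)$ and a normalizing constant $\kappa>0$, the bijection is given by*
$$\kappa\rho=W^{-2}\omega+\sum_{x\in C}\beta_x\varepsilon_x,\qquad n_j=1+\deg P_j+\operatorname{card}F.\tag{3.4}$$
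*Moreover, $\pi_{n_j}=\kappa^{1/2}WP_j$.*

*Proof.* First take any $\omega\in\mathcal M$, finite sets $C\subset F$ with $r_x\in L_2(\omega)$ for $x\in F$, and any $\beta\in(0,\infty)^C$. Define $\rho$ by (3.4). For a polynomial $Q$ one has
$$\frac QW=Q_0+\sum_{x\in F}\frac{Q(x)}{W'(x)}\,r_x,\tag{3.5}$$
where the polynomial $Q_0$ and the values $Q(x)$ can be prescribed independently. In particular $Q/W\in L_2(\omega)$, so $\rho\in\mathcal M$.

The map $f\mapsto(f/W,f|_C)$ is an isomorphism of $L_2(\rho)$ onto $L_2(\omega)\oplus\mathbb C^C$. Let $e_x$ be the coordinate vectors of $\mathbb C^C$. By (3.5), the image of the polynomials is spanned by
$$(Q_0,0),\qquad (r_x,0)\quad(x\in F\setminus C),\qquad (r_x,W'(x)e_x)\quad(x\in C).$$
For each $g\in L_2(\omega)$, exactly one $y\in\mathbb C^C$ makes $(g,y)$ orthogonal to the third family, and $y=0$ if $g=0$. So the image is dense exactly when the polynomials and the $r_x$, $x\in F\setminus C$, span a dense subspace of $L_2(\omega)$. By Lemma A.1,
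$$d(\rho)=0\iff\operatorname{card}(F\setminus C)\ge d(\omega).\tag{3.6}$$
For a real polynomial $P\neq0$ one has $\kappa\int WPQ\,d\rho=\int P\,(Q/W)\,d\omega$. Together with (3.5), this gives the following equivalence.

(∗) $WP$ is orthogonal in $L_2(\rho)$ to all polynomials of lower degree if and only if $P$ is orthogonal in $L_2(\omega)$ to all polynomials of degree less than $\deg P$ and to all $r_x$, $x\in F$.

Now let a realization be given. Let $F$ be the set of common zeros of the $\pi_{n_j}$, so that $W$ is their greatest common divisor. Put $\omega=\kappa W^2\rho$, normalized to have mass one, and $P_j=\kappa^{-1/2}\pi_{n_j}/W$. Then $\nu_j=P_j^2\omega$, $\operatorname{at}(\omega)=S\setminus F$, and $r_x\in L_2(\omega)$ for $x\in F$. Formula (3.4) holds with $C=S\cap F$ and $\beta_x=\kappa\rho(\{x\})$. By (∗), the $\nu_j$ are compatible and $F\subset Z$. The inequality in (3.3) follows from (3.6) and (F1).

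Conversely, let $(F,\beta)$ satisfy (3.3). By (3.6) and (F1), $\rho$ is the spectral measure of a unique Jacobi operator. Its set of eigenvalues is $\operatorname{at}(\omega)\cup C=S$. The polynomial $\kappa^{1/2}WP_j$ has norm one in $L_2(\rho)$ and positive leading coefficient, so by (∗) it equals $\pi_{n_j}$. Hence $\pi_{n_j}^2\rho=\nu_j$. The set $F$ is recovered as the set of common zeros of the $\pi_{n_j}$, and then $\beta$ is recovered from $\rho$. ∎

The set $Z$ has a simple meaning in terms of any realization. Let $l_1<\dots<l_s$ be the distinct numbers among the $n_j$. Deleting these rows and columns splits $J$ into $J_{l_1}^-$, inner blocks $H_1,\dots,H_{s-1}$, and $J_{l_s}^+$. A block of size zero has empty spectrum.

**Proposition 3.4.** *For every realization,*
$$Z=\big(\sigma(J_{l_1}^-)\cup\sigma_p(J_{l_s}^+)\big)\cap\sigma(H_1)\cap\dots\cap\sigma(H_{s-1}).\tag{3.7}$$

*Proof.* Call $f\ne0$ an $x$-sequence if $(\Upsilon f)_k=xf_k$ for $k\ge2$. Such a sequence has no two consecutive zeros. If it vanishes at one of $l_i,l_{i+1}$, it vanishes at the other exactly when $x\in\sigma(H_i)$. Applied to $\pi(x)$, this gives $F=\sigma(J_{l_1}^-)\cap\bigcap_i\sigma(H_i)$. So both sides of (3.7) contain $F$.

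Let $x\in\mathbb R\setminus F$. Then $x$ belongs to the right side exactly when some $x$-sequence $f\in\operatorname{dom}J$ vanishes at all the $n_j$. For such an $f$ one has $(J-x)f=a\delta_1$. Here $a\ne0$, since otherwise $f$ would be a multiple of $\pi(x)$ and $x$ would lie in $F$. By (F1), the condition is therefore equivalent to
$$r_x\in L_2(\rho),\qquad\int\pi_{n_j}r_x\,d\rho=0\ \text{ for all }j.$$
The function $Wr_x-W(x)r_x$ is a polynomial of degree less than $\operatorname{card}F\le n_j-1$, and $W(x)\ne0$. Hence $r_x\in L_2(\rho)$ if and only if $r_x\in L_2(\omega)$, and in that case
$$\int P_jr_x\,d\omega=\kappa^{1/2}\int\pi_{n_j}Wr_x\,d\rho=\kappa^{1/2}W(x)\int\pi_{n_j}r_x\,d\rho .$$
So the condition means that $x\in Z$. ∎

## 4. Direct spectral analysis

Let $\widetilde J=J(n,\theta,h)$ and let $\mathfrak M(z)=\det\big((\widetilde J-z)(J-z)^{-1}\big)$ be the perturbation determinant. The middle expression in the next formula appears in [7, Lem. 3.1] as a quotient of Green functions.

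**Lemma 4.1.** *For $z\notin\sigma(J)$,*
$$\mathfrak M(z)=\theta^2+L(z)G(z,n)=1+\int r_z\,L\,\pi_n^2\,d\rho.\tag{4.1}$$

*Proof.* Put $R=(J-z)^{-1}$. Since $\widetilde J-z=\Theta(J-z+\theta^{-2}L(z)\Pi)\Theta$, one has
$$(\widetilde J-z)R=\Theta\,\big(1+\theta^{-2}L(z)\Pi R\big)\big(1+(\theta-1)(J-z)\Pi R\big).$$
The three factors have determinants $\theta$, $1+\theta^{-2}L(z)G(z,n)$ and $\theta$. The second equality follows from $L(z)=L(t)-(\theta^2-1)(t-z)$. ∎

By Krein's theorem [15, Chap. 8], there is a unique real $\xi\in L_1(\mathbb R)$, the *spectral shift function* of the pair, such that
$$\mathfrak M(z)=\exp\int r_z\,\xi\,dt,\qquad z\notin\mathbb R.\tag{4.2}$$
If $J$ has discrete spectrum, then $\xi$ is an integer-valued step function and
$$\xi(x+0)-\xi(x-0)=\dim\ker(J-x)-\dim\ker(\widetilde J-x).\tag{4.3}$$
Since $\xi$ is integrable, its jumps determine it. In the discrete case, knowing $\sigma(J)$ and $\xi$ is thus the same as knowing $\sigma(J)$ and $\sigma(\widetilde J)$.

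For an arbitrary real $\xi\in L_1(\mathbb R)$ put
$$\Lambda(z)=\int r_z\,\xi\,dt,\qquad\mathfrak N=e^\Lambda,\qquad\mathfrak G=\frac{\mathfrak N-\theta^2}{L},\qquad \tau=\int\frac{|\xi(t)|}{|t-\gamma|}\,dt,\tag{4.4}$$
where $\tau$ is defined only for $\theta\neq1$.

**Definition 4.2.** A real $\xi\in L_1(\mathbb R)$ is *admissible* for $(\theta,h)$ if:

(i) $|\xi|\le1$ and $L\xi\ge0$ almost everywhere;

(ii) $\int|t|^m|\xi|\,dt<\infty$ for all $m\in\mathbb N$, and $\mathfrak N$ is not rational;

(iii) $\int\xi\,dt=h$ when $\theta=1$, and $\tau\le|\log\theta^2|$ when $\theta\ne1$.

Note that $\xi$ is admissible for $(\theta,h)$ exactly when $-\xi$ is admissible for the reversed parameters in (2.2). The next arguments adapt the exponential representation of Herglotz functions [2].

**Lemma 4.3.** *Let $\xi\in L_1(\mathbb R)$ be real.*

*(a) If $\theta\le1$, then (i) holds if and only if $\mathfrak N/L$ is Herglotz.*

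*(b) If (i) holds, then $L\Lambda$ is Herglotz with representing measure $L\xi\,dt$.*

*(c) If (i) holds and $\theta<1$, then $|\mathfrak N(\gamma+iy)|\to e^{-\tau}$ as $y\downarrow0$.*

*Proof.* (a) Let $\chi$ be the indicator of $\{t:L(t)<0\}$. For $\theta\le1$ and $\operatorname{Im}z>0$, the integral $\int\chi\operatorname{Im}r_z\,dt$ is an argument of $1/L(z)$. Hence $\phi(z)=\int(\xi+\chi)\operatorname{Im}r_z\,dt$ is a continuous argument of $\mathfrak N/L$, and its limit at $i\infty$ lies in $[0,\pi]$. So $\mathfrak N/L$ is Herglotz exactly when $0\le\phi\le\pi$. As $\phi$ is a Poisson integral, this means $0\le\xi+\chi\le1$ almost everywhere, which is (i).

(b) Use the identity $\operatorname{Im}(L(z)r_z(t))=L(t)\operatorname{Im}r_z(t)$.

(c) Here $(t-\gamma)\xi(t)\le0$, so
$$\log|\mathfrak N(\gamma+iy)|=-\int\frac{|t-\gamma|\,|\xi(t)|}{(t-\gamma)^2+y^2}\,dt.$$
Apply monotone convergence. ∎

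**Proposition 4.4.** *The spectral shift function of the pair $J$, $J(n,\theta,h)$ is admissible for $(\theta,h)$.*

*Proof.* By (2.2) we may assume $\theta\le1$. Then $\mathfrak M/L=\theta^2/L+G(\cdot,n)$ is Herglotz, which gives (i).

By (4.1), $\mathfrak M$ has a real expansion with constant term $1$. Hence $\Lambda=\log\mathfrak M$ has one with constant term $0$, and $L\Lambda$ has a real expansion. Apply (F3) to $L\Lambda$ minus its constant term. By Lemma 4.3(b), the measure $L\xi\,dt$ has finite moments. Also, $\mathfrak M$ is not rational, because $\pi_n^2\rho$ has infinite support. This proves (ii).

For $\theta=1$, condition (iii) follows by comparing the coefficients of $z^{-1}$ in (4.1) and (4.2). For $\theta<1$, formula (4.1) gives
$$\lim_{y\downarrow0}\mathfrak M(\gamma+iy)=\theta^2+(1-\theta^2)\pi_n(\gamma)^2\rho(\{\gamma\})\ge\theta^2 .$$
By Lemma 4.3(c), $e^{-\tau}\ge\theta^2$. ∎

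## 5. Inverse spectral analysis

Fix parameters $(\theta_j,h_j)$, $j=1,\dots,p$. The *data* are a set $S\subset\mathbb R$ and real functions $\xi_1,\dots,\xi_p\in L_1(\mathbb R)$. A *solution* is a tuple $(J,n_1,\dots,n_p)$ such that $\sigma_p(J)=S$ and each $\xi_j$ is the spectral shift function of the pair $J$, $J(n_j,\theta_j,h_j)$. In the discrete case, the data are equivalent to the spectra of these $p+1$ operators.

**Proposition 5.1.** *If $\xi$ is admissible for $(\theta,h)$, then $\mathfrak G$ is the Borel transform of a measure $\nu\in\mathcal M$. The pair $J$, $J(n,\theta,h)$ has spectral shift function $\xi$ if and only if $\pi_n^2\rho=\nu$.*

*Proof.* We first show that $\mathfrak G$ is Herglotz. For $\theta=1$ this is Lemma 4.3(a), since $\theta^2/L$ is a real constant.

For $\theta<1$, the function $\mathfrak N/L$ is Herglotz. By Lemma 4.3(c) and (iii), its representing measure has mass $e^{-\tau}/(1-\theta^2)\ge\theta^2/(1-\theta^2)$ at $\gamma$. Since $\theta^2/L$ is the Borel transform of $\theta^2(1-\theta^2)^{-1}\varepsilon_\gamma$, the difference $\mathfrak G$ is Herglotz.

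For $\theta>1$, let $\widetilde{\mathfrak G}$ be the function (4.4) built from $-\xi$ and the reversed parameters. It is Herglotz by the previous case, and $\widetilde{\mathfrak G}=\mathfrak G/\mathfrak N$. Therefore $-\theta^2/\mathfrak G=L-1/\widetilde{\mathfrak G}$ is Herglotz, and so is $\mathfrak G$.

In all cases, (ii) and (iii) show that $\mathfrak G$ is not rational and has a real expansion beginning with $-z^{-1}$. Now (F3) gives $\nu\in\mathcal M$. The last assertion follows from (4.1) and (4.2). ∎

Let $\nu_j$ be the measure obtained in this way from $\xi_j$. The solutions are then exactly the realizations of Section 3, whose notation $\omega,P_j,C,Z$ we keep.

**Theorem 5.2.** *Let $J$ be any Jacobi operator, and consider the data produced by $(J,n_1,\dots,n_p)$.*

1. *The solution is unique if and only if $C=\emptyset$ and $\operatorname{card}Z=d(\omega)$.*
2. *If two of the sites differ by $1$, the data determine $J$ and all the sites. More generally, if two sites differ by $\ell\ge1$, the solutions form at most $2^{\ell-1}$ families parametrized by $(0,\infty)^C$, and the sites are determined up to a common shift of at most $\ell-1$.*

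*Moreover, suppose that $n_1,\dots,n_p\ge2$ and no two of them differ by $1$. Then there is an uncountable family of Jacobi operators with discrete spectrum which, perturbed at these sites, all produce the same $p+1$ spectra.*

*Proof.* Assertion 1 is read off from (3.3). If two sites differ by $\ell\geq1$, some inner block has size at most $\ell-1$. Proposition 3.4 then gives $\operatorname{card}Z\le\ell-1$, and assertion 2 follows from (3.3) and (3.4).

For the last assertion, take any Jacobi operator with discrete spectrum. All the blocks in (3.7) have positive size and discrete spectrum. Add to each block a multiple of the identity so that $0$ becomes one of its eigenvalues. This perturbation is bounded, so the new operator $J$ has discrete spectrum. The sequence $\pi(0)$ vanishes at every $n_j$, and its tail is an eigenvector of the last block. Hence $0\in F\cap S=C$. Varying $\beta_0$ in (3.4) gives the family. ∎

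The parameters need not be known either, outside an exceptional set. For $\gamma_1,\gamma_2$ this set consists of the diagonal and a discrete set of values of each.

**Proposition 5.3.** *Let $J$ have discrete spectrum and let $\theta_1,\theta_2\ne1$. Suppose that $\gamma_1\ne\gamma_2$ lie outside $\sigma(J)$ and that $G(\gamma_2,n_1)G(\gamma_1,n_2)\ne0$. Then the spectra of $J$, $J(n_1,\theta_1,h_1)$ and $J(n_2,\theta_2,h_2)$ determine $\theta_1,h_1,\theta_2,h_2$. If $|n_1-n_2|=1$, these three sets also determine $J$, $n_1$ and $n_2$.*

*Proof.* Mark with hats any operator, sites and parameters giving the same spectra. The two determinants $\mathfrak M_j$ are then the same. By (4.1), $L_j\pi_{n_j}^2\rho=\hat L_j\hat\pi_{\hat n_j}^2\hat\rho$ for $j=1,2$. Eliminating $\hat\rho$ gives the polynomial identity
$$L_1\hat L_2\,\pi_{n_1}^2\hat\pi_{\hat n_2}^2=\hat L_1L_2\,\hat\pi_{\hat n_1}^2\pi_{n_2}^2 .$$
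By the parity of the orders of zeros, exactly one of $\hat L_1,\hat L_2$ vanishes at $\gamma_1$, and likewise at $\gamma_2$. So $(\hat\gamma_1,\hat\gamma_2)$ equals $(\gamma_1,\gamma_2)$ or $(\gamma_2,\gamma_1)$.

In the second case the identity gives $\hat\pi_{\hat n_1}(\gamma_1)\pi_{n_2}(\gamma_1)=0$. By orthogonality, a zero of $\pi_n$ outside the spectrum is a zero of $G(\cdot,n)$. Since $G(\gamma_1,n_2)\ne0$, we conclude that $\hat G(\gamma_1,\hat n_1)=0$. Then (4.1) yields
$$\theta_1^2=\mathfrak M_1(\gamma_1)=\hat\theta_1^2=\mathfrak M_1(\gamma_2)=\theta_1^2+L_1(\gamma_2)G(\gamma_2,n_1),$$
contrary to the hypothesis. Thus $\hat\gamma_j=\gamma_j$, and $\hat\theta_j^2=\mathfrak M_j(\gamma_j)=\theta_j^2$. By (2.1), $\hat h_j=h_j$. Theorem 5.2 gives the rest. ∎

We next determine how much of the third spectrum is needed.

**Theorem 5.4.** *Let $n\ge2$, $(\theta,h)$ and $(\theta',h')$ be given. Let $J$ have discrete spectrum, and put $\widetilde J=J(n,\theta,h)$ and $J'=J(n-1,\theta',h')$.*

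1. *The sets $\sigma(J)$, $\sigma(\widetilde J)$ and any $4n-5$ points of $\sigma(J')\setminus\sigma(J)$ determine $J$.*
2. *For every $n$ and all values of the parameters, assertion 1 becomes false if $4n-5$ is replaced by $4n-6$.*
3. *If $\sigma(J)\cap\sigma(\widetilde J)=\emptyset$, then for fixed $\theta'$ and all $h'$ outside a countable set, any one point of $\sigma(J')\setminus\sigma(J)$ suffices.*

*Proof.* Write $b=b_{n-1}$, $w(z)=h'+(1-\theta'^{-2})z$ and $V=b\pi_n/\pi_{n-1}$. Then $V(z)\sim z$ at infinity. By (4.1), a point $x\notin\sigma(J)$ lies in $\sigma(J')$ exactly when $1+w(x)G(x,n-1)=0$. By (3.2),
$$\pi_n^2\big(1+wG(\cdot,n-1)\big)=A+wB\,G(\cdot,n),\tag{5.1}$$
where $A=\pi_n(\pi_n-b^{-1}w\pi_{n-1})$ and $B=\pi_{n-1}^2$. Note that $A/B=b^{-2}V(V-w)$.

(1) Suppose $\hat J$ has the same two spectra and the given points lie in $\sigma(\hat J')$. Then $\hat G(\cdot,n)=G(\cdot,n)$. By (5.1), the polynomial $A\hat B-\hat AB$ vanishes at the $4n-5$ points. Its degree is at most $4n-6$, so it is zero, that is,
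$$b^{-2}V(V-w)=\hat b^{-2}\hat V(\hat V-w).\tag{5.2}$$
The behaviour at infinity gives $b=\hat b$, hence $(V-\hat V)(V+\hat V-w)=0$. The second factor is asymptotic to $(1+\theta'^{-2})z$, so $V=\hat V$. By (3.2), the Green functions at $n-1$ agree as well. Theorem 5.2 gives $\hat J=J$.

(2) We first construct $V,\hat V$ and $\hat b\ne b=1$ such that (5.2) holds at $4n-6$ real points. Put $s=n-2$. Choose $y_1<\dots<y_{2s}<x_1<\dots<x_{2s}$ with $w(x_i)\ne0$, and a real $\zeta\notin\{0,\pm h'\}$. The residues of
$$D(z)=\zeta\prod_{i=1}^{2s}\frac{z-x_i}{z-y_i}$$
alternate in sign. Hence $D=V-\hat V$, where
$$V=z+a+\zeta+\sum_{i\in K}\frac{\eta_i}{y_i-z},\qquad \hat V=z+a+\sum_{i\notin K}\frac{\eta_i}{y_i-z},$$
with $\eta_i>0$, $\operatorname{card}K=s$, and $a\in\mathbb R$ arbitrary. The function $T=V+\hat V-w$ is Herglotz, with $2s$ poles and a positive linear term. So it has $2s+1$ simple real zeros.

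Choose $a$ so that none of $V$, $V-w$, $T$ vanishes at a zero of the nonzero rational function $wD(D^2-w^2)$. This excludes finitely many values of $a$. Then $V$ and $\hat V$ have no common zero, and
$$V(V-w)-\hat V(\hat V-w)=DT$$
has $4s+1$ simple real zeros. At each of them,
$$w,\ V,\ \hat V,\ V-w\quad\text{are finite and nonzero.}\tag{5.3}$$
At the zeros of $D$ this holds by construction. At the zeros of $T$ it follows from $2V=w+D$, $2\hat V=w-D$ and $V-w=-\hat V$.

For $\hat b\ne1$, the real polynomial
$$\big[V(V-w)-\hat b^{-2}\hat V(\hat V-w)\big]\prod_i(z-y_i)^2$$
has degree $4s+2$. As $\hat b\to1$, it tends to a polynomial of degree $4s+1$ with the simple zeros just found. So for $\hat b$ close to $1$ it has $4s+1$ real zeros near these, and one more real zero which tends to infinity. Fix such a $\hat b$. We obtain a set $X$ of $4s+2=4n-6$ real points at which (5.2) and (5.3) hold.

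The functions $u=-1/V$ and $\hat u=-\hat b^2/\hat V$ are Borel transforms of positive measures with $n-1$ atoms each and disjoint supports. Their total masses are $1$ and $\hat b^2$. Let $Y$ be the union of $X$ and these supports. We seek the Borel transform $f$ of a positive measure such that
$$x+u(x)+\hat u(x)+f(x)=\frac{w(x)}{V(x)(V(x)-w(x))},\qquad x\in X.\tag{5.4}$$
Start from any positive measure with a finite exponential moment whose support is infinite, has no finite accumulation point and misses $Y$. Consider the convex cone generated by the vectors $(r_x(t))_{x\in X}$, $t\in\mathbb R\setminus Y$. Letting $t\to x\pm0$ shows that its closure contains both signs of every coordinate vector. A dense convex subset of $\mathbb R^X$ is all of $\mathbb R^X$. So (5.4) can be achieved by adding finitely many atoms outside $Y$.

By (F1), its analogue for finite matrices, and (F2), there are Jacobi operators $J,\hat J$ with discrete spectrum such that $q_n=\hat q_n=0$ and
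$$b_{n-1}^2m_n^-=u,\quad b_n^2m_n^+=\hat u+f,\qquad\hat b_{n-1}^2\hat m_n^-=\hat u,\quad\hat b_n^2\hat m_n^+=u+f.$$
They are distinct, and by (3.1) they have the same Green function at $n$. In each of them the two blocks have disjoint spectra, so no eigenvector vanishes at $n$. Hence $\sigma(J)$ and $\sigma(\hat J)$ both equal the set of poles of $G(\cdot,n)$. By (4.1)–(4.3), their perturbations at $n$ also have the same spectrum.

By (5.4) and (5.2), on $X$ one has
$$wG(\cdot,n)=-V(V-w)=-\hat b^{-2}\hat V(\hat V-w).$$
In particular, $X$ misses $\sigma(J)$. By (5.3), the polynomials $\pi_n,\pi_{n-1},\hat\pi_n,\hat\pi_{n-1}$ do not vanish on $X$. Then (5.1) gives $X\subset\sigma(J')\cap\sigma(\hat J')$.

(3) An eigenvector of $J$ vanishing at $n$ would be an eigenvector of $\widetilde J$ with the same eigenvalue. So $C=\emptyset$ for the single site $n$, and by Propositions 3.3 and 3.4 only countably many $\hat J\ne J$ share the two spectra. For each of them, $\hat G(\cdot,n-1)\not\equiv G(\cdot,n-1)$ by Theorem 5.2. A point $x\notin\sigma(J)$ in $\sigma(J')\cap\sigma(\hat J')$ satisfies
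$$G(x,n-1)=\hat G(x,n-1)=-1/w(x).$$
The first equality confines $x$ to a countable set independent of $h'$. The second then determines $h'$. ∎

We now characterize the data.

**Theorem 5.5.** *The data $S,\xi_1,\dots,\xi_p$ have a solution if and only if the following conditions hold.*

1. *Each $\xi_j$ is admissible for $(\theta_j,h_j)$.*
2. *The measures $\nu_1,\dots,\nu_p$ given by Proposition 5.1 are compatible. (This is automatic for $p=1$.)*
3. *$S$ contains $\operatorname{at}(\omega)$, and $C=S\setminus\operatorname{at}(\omega)$ is contained in $Z$.*
4. *The number $\operatorname{card}C+d(\omega)$ is finite and does not exceed $\operatorname{card}Z$.*

*All solutions are then given, each exactly once, by (3.3) and (3.4). The tuples of sites that occur are exactly*
$$n_j=1+\deg P_j+k,\qquad k\in\mathbb Z,\quad\operatorname{card}C+d(\omega)\le k\le\operatorname{card}Z .$$

*Proof.* Condition 1 is necessary by Proposition 4.4. When it holds, Proposition 5.1 identifies the solutions with the realizations of $\nu_1,\dots,\nu_p$ and $S$. Now apply Proposition 3.3. A set $F$ with $k$ elements satisfying (3.3) exists exactly when $C\subset Z$ and $\operatorname{card}C+d(\omega)\le k\le\operatorname{card}Z$. ∎

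For two discrete spectra, everything can be expressed through the eigenvalues.

**Theorem 5.6.** *Let $S,\widetilde S\subset\mathbb R$ have no finite accumulation points, and let $(\theta,h)$ and $n\in\mathbb N$ be given. There is a Jacobi operator with $\sigma(J)=S$ and $\sigma(J(n,\theta,h))=\widetilde S$ if and only if the following conditions hold.*

1. *The sets $S\setminus\widetilde S=\{\lambda_k\}$ and $\widetilde S\setminus S=\{\mu_k\}$ are infinite. They can be enumerated so that the closed intervals $I_k$ with endpoints $\lambda_k,\mu_k$ are pairwise disjoint and $(\mu_k-\lambda_k)L>0$ on $I_k$.*
2. *$\sum_k|\mu_k-\lambda_k|(1+|\lambda_k|)^m<\infty$ for every $m\in\mathbb N$.*
3. *Put $\mathfrak N(z)=\prod_k\frac{z-\mu_k}{z-\lambda_k}$. If $\theta=1$, then $\sum_k(\mu_k-\lambda_k)=h$. If $\theta\ne1$, then*
$$\alpha:=\frac{\mathfrak N(\gamma)-\theta^2}{1-\theta^2}\ge0.$$
4. *All poles of $\mathfrak G=(\mathfrak N-\theta^2)/L$ lie in $S$, and the remaining points of $S$ are zeros of $\mathfrak G$. Let $c$ be the number of these remaining points.*
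5. *$n\ge1+c+d(\nu)$, where*
$$\nu=\sum_k\frac{\mu_k-\lambda_k}{L(\lambda_k)}\prod_{i\ne k}\frac{\lambda_k-\mu_i}{\lambda_k-\lambda_i}\;\varepsilon_{\lambda_k}+\alpha\,\varepsilon_\gamma ,\tag{5.5}$$
*and the last term is absent if $\theta=1$.*

*Proof.* Suppose $J$ exists. Its spectral shift function is admissible and integer-valued, with jumps given by (4.3). So it takes only the values $0,\pm1$, and each maximal interval on which it is nonzero is bounded. One endpoint of such an interval lies in $S\setminus\widetilde S$ and the other in $\widetilde S\setminus S$. Thus
$$\xi=\sum_k\operatorname{sgn}(\mu_k-\lambda_k)\,\mathbf 1_{I_k}\tag{5.6}$$
almost everywhere, with pairwise disjoint closed intervals $I_k$. There are infinitely many of them, since $\mathfrak N$ is not rational. If $\theta\neq1$, none contains $\gamma$, since $\tau<\infty$. Together with $L\xi\ge0$, this proves condition 1.

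Now assume condition 1 and define $\xi$ by (5.6). Property (i) of Definition 4.2 holds. The function $\xi$ is integrable and satisfies (ii) exactly when condition 2 holds. In that case $e^\Lambda$ is the product in condition 3. One has $\mathfrak N(\gamma)=e^{-\tau}$ for $\theta<1$ and $\mathfrak N(\gamma)=e^{\tau}$ for $\theta>1$. Hence (iii) is equivalent to condition 3.

Under conditions 1–3, $\mathfrak G$ is meromorphic. Computing its residues shows that the measure of Proposition 5.1 is (5.5). For $p=1$ we have $\omega=\nu$, the atoms of $\omega$ are the poles of $\mathfrak G$, and $Z$ is the set of its zeros. This set is infinite, because the zeros and poles interlace. By Theorem 5.5, the data $S,\xi$ have a solution with site $n$ exactly when conditions 4 and 5 hold. The spectral measure (3.4) of such a solution has support $S$, so $\sigma(J)=S$. Then (4.3) gives $\sigma(J(n,\theta,h))=\widetilde S$. ∎

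Note that $c=\operatorname{card}(S\cap\widetilde S)$, except that $\gamma$ is not counted when $\alpha>0$.

**Corollary 5.7.** *Suppose that conditions 1, 3 and 4 of Theorem 5.6 hold and that $\sum_k|\mu_k-\lambda_k|e^{a|\lambda_k|}<\infty$ for some $a>0$. Then $S$ and $\widetilde S$ are the spectra of some $J$ and $J(n,\theta,h)$ if and only if $n\ge c+1$.*

*Proof.* Condition 2 holds, so we only have to show that $d(\nu)=0$. Otherwise, by (F2), two distinct Jacobi operators have spectral measures with the same moments as $\nu$. Perturb both at site $1$ with the parameters $(\theta,h)$. By (4.1), the two determinants are different, but both have the same real expansion as $\mathfrak N$. Let $\xi'\ne\xi''$ be their spectral shift functions. By Lemma 4.3(b) and (F3), the positive measures $L\xi'dt$ and $L\xi''dt$ have the same moments as $L\xi\,dt$. The latter has a finite exponential moment, so it is determinate. This is a contradiction. ∎

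**Remark 5.8.** Neither $c$ nor $d(\nu)$ can be dropped from condition 5, since every pair $(c,d)$ of nonnegative integers occurs. Indeed, take an indeterminate spectral measure, add $d$ new atoms and normalize. In the indeterminate case point evaluations are bounded on the polynomials [1, Thm. 1.3.2], so the resulting measure $\nu$ has $d(\nu)=d$. Now apply Proposition 3.3 with $C$ consisting of any $c$ zeros of its Borel transform.

The density condition in [6, Thms. 5.9, 5.10] concerns a measure carried by the zeros of $\mathfrak G$, which must first be located. The measure (5.5) is given directly by the data. Also, the number $c$ does not enter the conditions of those theorems, although a bound on the number of common eigenvalues is noted in [6, Rem. 4.3]. Adding zeros of $\mathfrak G$ other than $\gamma$ to both sets preserves the conditions of [6, Thm. 5.9], but eventually violates condition 5. So for a prescribed $n$ those conditions have to be supplemented.

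**Open problems.** Theorem 5.4 treats only the pair of sites $n$, $n-1$. We do not know the optimal number of eigenvalues for more distant sites. We have also not classified the solutions with unknown parameters in the cases excluded from Proposition 5.3.

## Appendix

The next lemma is a variant of known results on the index of determinacy; see Berg and Durán [3] and [8, Sec. 4]. We give a direct proof.

**Lemma A.1.** *Let $\omega\in\mathcal M$, and let $E\subset\mathbb R$ be a finite set with $r_x\in L_2(\omega)$ for $x\in E$. The polynomials and the $r_x$, $x\in E$, span a dense subspace of $L_2(\omega)$ if and only if $\operatorname{card}E\ge d(\omega)$.*

*Proof.* Necessity is clear, and so is sufficiency when $d(\omega)=0$. Assume $0<d(\omega)\le\operatorname{card}E$, and let $\mathcal P$ be the closure of the polynomials.

We first show that $\omega$ is discrete. Let $M$ be multiplication by $t$ in $L_2(\omega)$, and let $M_0$ be the closure of its restriction to the polynomials. By (F2), $\omega$ is indeterminate. So $M_0$ has deficiency indices $(1,1)$ in $\mathcal P$, and it has a self-adjoint extension $M_1$ in $\mathcal P$ with compact resolvent. The operators $(M-i)^{-1}$ and $(M_1-i)^{-1}$ agree on $\operatorname{ran}(M_0-i)$, which is closed and has codimension $d(\omega)+1$ in $L_2(\omega)$. Hence $(M-i)^{-1}$ is compact, and $\operatorname{supp}\omega$ has no finite accumulation point. The points of $E$ are not atoms, so each $r_x$, $x\in E$, is bounded on $\operatorname{supp}\omega$.

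Suppose that $g\ne0$ is orthogonal to the polynomials and to these $r_x$. By Lagrange interpolation, $g$ must be nonzero at infinitely many atoms. Therefore $g$ and the functions $gr_x$, $x\in E$, are linearly independent elements of $L_2(\omega)$. For a polynomial $Q$, the function $Qr_x$ is a polynomial plus a multiple of $r_x$. Thus $\langle Q,gr_x\rangle=\langle Qr_x,g\rangle=0$. It follows that $d(\omega)\ge\operatorname{card}E+1$, a contradiction. ∎
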